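\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sph}{\mathscr{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\n}[1]{\|#1\|}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Optimal H\"older homeomorphisms between spheres]{Optimal H\"older homeomorphisms between spheres of noncommutative symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ch\'avez-Dom\'inguez proved that the unit sphere of a unitarily invariant ideal $S_E$ is uniformly homeomorphic to a Hilbert sphere exactly when $E$ has finite cotype. We find all the H\"older exponents that such a homeomorphism can have. For $1\le p\le2\le q<\infty$, there is a $p/2$-H\"older homeomorphism with $2/q$-H\"older inverse if and only if $E$ has type $p$ and cotype $q$, if and only if $S_E$ does. The same holds for symmetric spaces over nonatomic semifinite von Neumann algebras, and for Banach function spaces. We also show that the quantum entropy minimization map is uniformly continuous on the whole sphere.
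\end{abstract}

\maketitle

\section{Introduction}

The Mazur map shows that uniform homeomorphisms between unit spheres do not distinguish $\ell_p$ from $\ell_2$ when $p<\infty$. Odell and Schlumprecht \cite{OS} extended this to all spaces of finite cotype with an unconditional basis, and Chaatit \cite{Cha} to Banach lattices. The noncommutative theorem is due to Ch\'avez-Dom\'inguez \cite{CD}: for a $1$-symmetric sequence space $E$, the sphere of the ideal $S_E$ is uniformly homeomorphic to a Hilbert sphere if and only if $E$ has finite cotype. His proof composes a convexification map with Daher's interpolation map \cite{Dah}, and it does not identify the moduli of continuity.

Quantitative information is available in special situations. Ricard \cite{Ric} found the H\"older exponents of the Mazur maps between noncommutative $L_p$ spaces. Andoni, Naor, Nikolov, Razenshteyn and Waingarten \cite{ANNRW} gave a H\"older version of Daher's theorem. Cheng, He and Xiang \cite{CHX} obtained sharp restrictions on H\"older embeddings of the spheres of classical $L_p$ spaces.

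The purpose of this paper is to determine the possible exponents for every $E$. Let $1\le p\le 2\le q<\infty$. We prove that there is a bijection $\Phi$ from the sphere of $S_E$ onto that of $S_2$ with
\begin{equation}\label{eq-main}
C^{-1}\n{x-y}_{S_E}^{q}\le\n{\Phi(x)-\Phi(y)}_2^2\le C\n{x-y}_{S_E}^{p}
\end{equation}
\emph{if and only if} $E$ has type $p$ and cotype $q$ (Theorem \ref{thm-main}). There is no loss at the endpoints, and $E$ need not be $p$-convex, $q$-concave or reflexive. The algebra $\mathcal B(\ell_2)$ may be replaced by any nonatomic semifinite von Neumann algebra, and the ``if'' part holds for every semifinite algebra. We also prove the characterization for Banach function spaces without symmetry (Theorem \ref{thm-lattice}), where we have not seen it before either.

The map is not new: after a renorming, it is the square root of the Lozanovskii map used in \cite{OS,Cha} and, for matrices, in \cite{CD}. What is new is the way it is estimated. In Section \ref{sec-lattice} we compare $\n{\Phi(x)-\Phi(y)}_2$ with a weighted $L_2$ norm of $x-y$. In Section \ref{sec-map} we pass to operators through a joint spectral distribution, and control the weighted norm one dyadic spectral block at a time. As a by-product, Section \ref{sec-entropy} settles a problem left open in \cite[Sec.~5]{CD}, the uniform continuity of the entropy minimization map outside the positive cone.

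Section \ref{sec-type} contains the converse. Type is obtained by Enflo's classical argument. Metric cotype, as used in \cite{CHX}, bounds the product of the two exponents; to bound the exponent of the inverse on its own we use Gaussian smoothing and surjectivity. We also show there that type and cotype pass from $E$ to the operator space. For earlier results of this kind, such as the case of cotype $2$ for $S_E$, see \cite{GTJ} and the survey \cite{CK}. The pieces are assembled in Section \ref{sec-main}.

\section{Notation and preliminaries}

Scalars are complex, $\Sph(X)$ is the unit sphere of $X$, and $p'$ is the exponent conjugate to $p$. Throughout, $1\le p\le2\le q<\infty$. The symbols $\lesssim$ and $\approx$ hide constants that do not depend on the vectors involved or on their number. We write $\varepsilon_i$ for independent random signs and $g_i$ for independent standard real Gaussian variables.

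\subsection{Banach function spaces}
A \emph{Banach function space} will mean an order continuous K\"othe function space $E$ on a $\sigma$-finite measure space \cite[Sec.~1.b]{LT}. Spaces with a $1$-unconditional basis are examples. The dual of $E$ is its K\"othe dual $E^\times$, with norm $\n\cdot_\times$. Simple functions are required to have support of finite measure; they are dense in $E$. Consider the conditions
\begin{align}
\Big\|\Big(\sum|x_i|^2\Big)^{1/2}\Big\|&\le C\Big(\sum\n{x_i}^p\Big)^{1/p},\tag{$U_p$}\\
\Big(\sum\n{x_i}^q\Big)^{1/q}&\le C\Big\|\Big(\sum|x_i|^2\Big)^{1/2}\Big\|.\tag{$L_q$}
\end{align}
They are imposed on all finite families when the exponent is $2$, and only on \emph{disjoint} families otherwise. Thus $(U_2)$ is $2$-convexity, $(L_2)$ is $2$-concavity, and the other cases are the upper and lower estimates.

We use the following facts from \cite[Secs.~1.d, 1.f]{LT}. Condition $(L_q)$ implies $r$-concavity for all $r>q$. If $p>1$ and $E$ satisfies $(U_p)$, then $E^\times$ satisfies $(L_{p'})$. If $E$ does not contain $\ell_\infty^n$'s uniformly, then it is $r$-concave for some $r<\infty$, and
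\begin{equation}\label{eq-maurey}
\E\Big\|\sum\varepsilon_ix_i\Big\|\approx\Big\|\Big(\sum|x_i|^2\Big)^{1/2}\Big\|.
\end{equation}
In particular, a space of type $p$ and cotype $q$ satisfies $(U_p)$ and $(L_q)$.

\subsection{Symmetric spaces of operators}\label{sub-sym}
We treat two settings at once.
\begin{enumerate}[(A)]
\item $I=\mathbb N$, $E$ is a space with a $1$-symmetric basis, and $(\M,\tau)=(\mathcal B(\ell_2),\tr)$.
\item $\M$ is a von Neumann algebra with a normal faithful semifinite trace $\tau$, and $E$ is a separable symmetric Banach function space on $I=(0,\tau(1))$.
\end{enumerate}
Let $\mu(x)$ be the singular value function of $x$, viewed as a function on $I$, and let $f^*$ be the decreasing rearrangement of a function $f$. In setting (A), the interval $[0,n)$ stands for the first $n$ coordinates. The space $E(\M)$ consists of the $\tau$-measurable operators with $\mu(x)\in E$, normed by $\n x=\n{\mu(x)}$. In setting (A) it is $S_E$.

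Write $f\prec h$ if $\int_0^tf^*\le\int_0^th^*$ for all $t$. This implies $\n f\le\n h$ \cite[Ch.~II]{KPS}. By \cite{FK},
\begin{equation}\label{eq-FK}
\mu(x+y)\prec\mu(x)+\mu(y),\quad\mu(xy)\prec\mu(x)\mu(y),\quad|\tau(xy)|\le\int_I\mu(x)\mu(y).
\end{equation}
Under trace duality, the dual norm of $E(\M)$ is $\n y_\times=\n{\mu(y)}_\times$ \cite{DDP}. An operator $x\in\M$ is \emph{simple} if $|x|$ has finite spectrum and support of finite trace. Simple operators are dense in $E(\M)$. We will often use that
\begin{equation}\label{eq-rearr}
\text{every simple $f\ge0$ on $I$ equals $f^*\circ T$}
\end{equation}
for some measure preserving bijection $T$ of $I$, modulo null sets.

Suppose we are in setting (A), or in setting (B) with $\M$ nonatomic. Given disjoint sets $A_1,\dots,A_l\subset I$ of finite positive measure, there are orthogonal projections $P_j\in\M$ with $\tau(P_j)=|A_j|$. Then $1_{A_j}\mapsto P_j$ extends to a linear isometry into $E(\M)$, with the contractive left inverse
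\begin{equation}\label{eq-proj}
x\mapsto\sum_j|A_j|^{-1}\tau(P_jx)1_{A_j}.
\end{equation}
In particular, $E$ is finitely representable in $E(\M)$.

\subsection{Maps between spheres}
A map $f:\Sph(X)\to\Sph(Y)$ will always be extended to $X$ by $f(x)=\n xf(x/\n x)$ and $f(0)=0$. For nonzero $x,y$ and $R=\max\{\n x,\n y\}$, the normalizations of $x$ and $y$ are at distance at most $2\n{x-y}/R$. So if $f$ is $\alpha$-H\"older on the sphere, $\alpha\le1$, then
\begin{equation}\label{eq-hom1}
\n{f(x)-f(y)}\lesssim R^{1-\alpha}\n{x-y}^\alpha .
\end{equation}
If $f$ is uniformly continuous on the sphere, then for each $\eta>0$ there is $C_\eta$ with
\begin{equation}\label{eq-hom2}
\n{f(x)-f(y)}\le\eta R+C_\eta\n{x-y}.
\end{equation}

\section{Lattice norms and their densities}\label{sec-lattice}

The renormings in our first lemma are the classical ones from \cite[Secs.~1.d, 1.f]{LT}. We need to know that they can make three constants equal to $1$ simultaneously. Put $r=2$ if $q=2$, and $r=q+1$ otherwise.

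\begin{lemma}\label{lem-renorm}
A Banach function space $E$ satisfying $(U_p)$ and $(L_q)$ has an equivalent lattice norm for which $(U_p)$, $(L_q)$ and $r$-concavity hold with constant $1$. If $E$ is symmetric, so is the new norm.
\end{lemma}

\begin{proof}
For a lattice norm $N$ and $s\ge2$, let
\[
N^{(s)}(x)=\sup\Big\{\Big(\sum_iN(\theta_ix)^s\Big)^{1/s}:\theta_i\ge0\text{ measurable},\ \sum_i\theta_i^s\le1\Big\},
\]
where the families are finite. Define $N^{[s]}$ in the same way, allowing only indicator functions. If $N$ is $s$-concave, then $N^{(s)}$ is an equivalent norm which is $s$-concave with constant $1$. The same holds for $N^{[s]}$ and lower $s$-estimates. By Minkowski's inequality in $\ell_{s/p}$, both operations preserve $(U_p)$ with constant $1$.

If $p=1$, let $N_0$ be the given norm. Otherwise let $N_0$ be the norm on $E$ dual to $\n\cdot_\times^{[p']}$ (if $p<2$) or to $\n\cdot_\times^{(2)}$ (if $p=2$). Then $N_0$ satisfies $(U_p)$ with constant $1$. If $q=2$, the norm $N_0^{(2)}$ is as required.

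If $q>2$, take $N_1=N_0^{[q]}$ and $N=N_1^{(r)}$. It remains to check that $N$ keeps $(L_q)$ with constant $1$. Let $y,z$ be disjoint, and let $(\theta_i)$ and $(\eta_j)$ be families as in the definition of $N$. Write $N_1(\theta_iy)=A\alpha_i$ and $N_1(\eta_jz)=B\beta_j$, with $\sum\alpha_i^r=\sum\beta_j^r=1$. The functions
\[
\zeta_{ij}=\beta_j\theta_i1_{\supp y}+\alpha_i\eta_j1_{\supp z}
\]
satisfy $\sum\zeta_{ij}^r\le1$ and $N_1(\zeta_{ij}(y+z))\ge\alpha_i\beta_j(A^q+B^q)^{1/q}$. Hence $N(y+z)^q\ge A^q+B^q$, and we take suprema.

Every step commutes with measure preserving bijections, so symmetry follows from \eqref{eq-rearr} and density.
\end{proof}

Until the end of Section \ref{sec-map}, $E$ carries this norm unless stated otherwise, and $\kappa=r'$. For $0\le x\in\Sph(E)$, a \emph{norming function} is a function $a\ge0$, vanishing outside $\supp x$, with $\n a_\times=\int xa=1$. One exists by the Hahn--Banach theorem. We call $\rho=xa$ the \emph{density} of $x$ and write $\rho(A)=\int_A\rho$. The next lemma is a local form of the change of density theorems of Maurey and Pisier; compare \cite{Pis}.

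\begin{lemma}\label{lem-tangent}
With this notation, and with integrals taken over $\supp x$:
\begin{enumerate}[(a)]
\item $\n y^r\le\int|y/x|^r\rho$ for all $y\in E$ supported in $\supp x$. In particular, $a>0$ on $\supp x$.
\item $\int(b/a)^\kappa\rho\le\n b_\times^\kappa$ for all $0\le b\in E^\times$.
\item $q^{-1}\n{x1_A}^q\le\rho(A)\le(r/p)\n{x1_A}^p$ for every measurable set $A$.
\item If $p=2$, then $\int|y/x|^2\rho\le\n y^2$ for all $y\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (d) we may assume, by truncation, that $|y|\le Cx$. For small $t>0$, $r$-concavity gives
\[
1-t\n y^r\ge\n{(x^r-t|y|^r)^{1/r}}^r\ge\Big(\int(1-t|y/x|^r)^{1/r}\rho\Big)^r .
\]
The right side is $1-t\int|y/x|^r\rho+O(t^2)$, which proves (a). Part (d) follows in the same way from
\[
1+t\n y^2\ge\n{(x^2+t|y|^2)^{1/2}}^2\ge\Big(\int(1+t|y/x|^2)^{1/2}\rho\Big)^2 .
\]
For bounded $c\ge0$, (a) gives $\int c(b/a)\rho=\int bcx\le\n b_\times\n c_{L_r(\rho)}$, and (b) follows by duality.

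For (c), testing against $a$ and using (a) we get
\[
1-\rho(A)\le\n{x1_{A^c}}\le(1-\rho(A))^{1/r}.
\]
By $(L_q)$, $\n{x1_A}^q\le1-(1-\rho(A))^q\le q\rho(A)$. By $(U_p)$, $\n{x1_A}^p\ge1-(1-\rho(A))^{p/r}\ge(p/r)\rho(A)$.
\end{proof}

We now compare the distance between square roots of densities with a weighted $L_2$ distance. No norm appears in the statement, which will allow us to apply it to operators. For a scalar $s\ne0$, define the integer $k(s)$ by $2^{k(s)-1}<|s|\le2^{k(s)}$, and put $k(0)=-\infty$.

\begin{lemma}\label{lem-scalar}
Let $s,t$ be measurable functions on a measure space $(\Omega,m)$, and let $a,b\ge0$ have the same supports as $s,t$, respectively. Put $\rho=|s|a$ and $\sigma=|t|b$. Assume that $\int\rho=\int\sigma=1$, $\int|t|a\le1$ and $\int|s|b\le1$. Set
\begin{align*}
d^2&=\int\big|\sgn(s)\sqrt\rho-\sgn(t)\sqrt\sigma\big|^2,\\
\Delta&=\int_{k(t)\le k(s),\ s\ne0}|s-t|^2\frac{\rho}{|s|^2}+\int_{k(s)<k(t)}|s-t|^2\frac{\sigma}{|t|^2}.
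\end{align*}
\begin{enumerate}[(a)]
\item $\int\big(\sqrt{|t|a}-\sqrt{|s|b}\big)^2\le d^2$ and $\Delta\le6d^2$.
\item If also $\int_{s\ne0}(b/a)^\kappa\rho\le1$ and $\int_{t\ne0}(a/b)^\kappa\sigma\le1$, then $d^2\le C_\kappa\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first integral in (a) is at most $2-2\int\sqrt{\rho\sigma}=\int(\sqrt\rho-\sqrt\sigma)^2\le d^2$.

The remaining claims follow by integrating pointwise inequalities. We prove these on the first region in the definition of $\Delta$; on the second, exchange the roles of $(s,a)$ and $(t,b)$. Write $t/s=\omega\alpha$ with $|\omega|=1$ and $\alpha\in[0,2]$, and put $\beta=b/a$. The integrands of $d^2$, of $\Delta$ and of the first integral in (a) are $\rho$ times
\[
D=|1-\omega\sqrt{\alpha\beta}|^2,\qquad D'=|1-\omega\alpha|^2,\qquad(\sqrt\alpha-\sqrt\beta)^2,
\]
respectively. Since $1-\omega\alpha=(1-\omega\sqrt{\alpha\beta})+\omega\sqrt\alpha(\sqrt\beta-\sqrt\alpha)$, we have $D'\le2D+4(\sqrt\alpha-\sqrt\beta)^2$. This proves (a).

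In (b), the function
\[
W=1_{s\ne0}\big((b/a)^\kappa-1\big)\rho+1_{t\ne0}\big((a/b)^\kappa-1\big)\sigma
\]
satisfies $\int W\le0$. On our region $W=\rho\Gamma$, where $\Gamma=\beta^\kappa-1+\alpha\beta^{1-\kappa}-\alpha\beta$ if $t\ne0$, and $\Gamma=-1$ if $t=0$. We claim that there are $K,L>0$, depending only on $\kappa$, with
\begin{equation}\label{eq-claim}
(1-\sqrt\beta)^2\le K\Gamma+L(1-\alpha)^2.
\end{equation}
Choose $0<\beta_0<1<\beta_1$ so that $\beta^\kappa-1\ge3\beta$ for $\beta\ge\beta_1$ and $\beta^{1-\kappa}\ge8$ for $\beta\le\beta_0$. There are four cases.
\begin{itemize}
\item If $\beta\ge\beta_1$, then $\Gamma\ge\beta\ge(1-\sqrt\beta)^2$.
\item If $\beta\le\beta_0$ and $\alpha\ge1/2$, then $\Gamma\ge1\ge(1-\sqrt\beta)^2$.
\item If $\beta\le\beta_0$ and $\alpha<1/2$, then $\Gamma\ge-2$ and $(1-\alpha)^2\ge1/4$.
\item If $\beta_0\le\beta\le\beta_1$, then, with $c,C,C'>0$ depending on $\kappa$,
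\begin{align*}
\Gamma&=(\beta^\kappa-1)(1-\beta^{1-\kappa})+(1-\alpha)(\beta-\beta^{1-\kappa})\\
&\ge2c(1-\beta)^2-C|1-\alpha||1-\beta|\ge c(1-\sqrt\beta)^2-C'(1-\alpha)^2.
\end{align*}
\end{itemize}
So \eqref{eq-claim} holds with $K=\max\{1,1/c\}$ and $L$ large.

Finally, $|\alpha-\sqrt\alpha|\le|1-\alpha|\le\sqrt{D'}$, so $|1-\omega\sqrt\alpha|\le2\sqrt{D'}$. Therefore
\[
D\le2|1-\omega\sqrt\alpha|^2+2\alpha(1-\sqrt\beta)^2\le(8+4L)D'+4K\Gamma .
\]
Integration gives $d^2\le(8+4L)\Delta+4K\int W\le(8+4L)\Delta$.
\end{proof}

Taking $s=t=x$ in part (b), and using Lemma \ref{lem-tangent}, we see that the norming function of $x$ is unique.

\section{The Lozanovskii generalized Mazur map}\label{sec-map}

We now work in setting (A) or (B). Let $x=u|x|$ be a simple element of $\Sph(E(\M))$. Averaging over the level sets of $\mu(x)$ is contractive on $E$, hence on $E^\times$. By uniqueness, the norming function of $\mu(x)$ therefore has the form $\varphi_x\circ\mu(x)$, with $\varphi_x(0)=0$. The function $\varphi_x$ depends only on $\mu(x)$. Define
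\[
\rho_x=|x|\varphi_x(|x|),\qquad w_x=\rho_x|x|^{-2},\qquad\Phi(x)=u\rho_x^{1/2},
\]
with negative powers taken on the support. Then $\tau(\rho_x)=1$, so $\Phi(x)\in\Sph(L_2(\M))$. For any operator $x$ and $k\in\mathbb Z$, write
\[
e_k(x)=1_{(2^{k-1},2^k]}(|x|),\qquad e_{\le k}(x)=1_{[0,2^k]}(|x|),\qquad e_{<k}(x)=e_{\le k-1}(x).
\]

The following lemma is the main noncommutative step. No orthogonality is assumed for the right supports of the blocks $h_k$; the geometric growth of $2^k$ takes its place.

\begin{lemma}\label{lem-block}
Let $z\ge0$ be a simple element of $\Sph(E(\M))$ and put $e_k=e_k(z)$. Let $h_k\in\M$ satisfy $h_k=e_kh_k$ and $\n{h_k}_\infty\le3\cdot2^k$, and set $S=\sum_k\tau(w_zh_kh_k^*)$.
\begin{enumerate}[(a)]
\item $\n{\sum_kh_k}^q\lesssim S$.
\item If $h_k=e_khf_k$ for some $h\in E(\M)$ and projections $f_k$, then $S\lesssim\n h^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
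Only finitely many $e_k$ are nonzero. Let $\rho$ be the density of $\mu(z)$, and put $w=\rho/\mu(z)^2$ on its support and $w=0$ elsewhere.

We first deal with the exponent $2$. For (a) with $q=2$, let $\xi=w_z^{1/2}\sum h_k$, so that $\n\xi_2^2=S$. Then $\mu(\sum h_k)\prec\mu(w_z^{-1/2})\mu(\xi)$. By \eqref{eq-rearr}, the last function is equimeasurable with $y=w^{-1/2}\cdot(\mu(\xi)\circ T)$ for some $T$. Lemma \ref{lem-tangent}(a) gives $\n y^2\le\int y^2w\le S$. For (b) with $p=2$, we have
\[
S\le\tau(w_zhh^*)\le\int\mu(w_z)\mu(h)^2=\int w\cdot(\mu(h)\circ T)^2\le\n h^2
\]
for a suitable $T$, by Lemma \ref{lem-tangent}(d).

For the other exponents we use level sets. For $0<\lambda<3$, put
\begin{gather*}
P_k(\lambda)=1_{(\lambda2^k,\infty)}(|h_k^*|)\le e_k,\qquad n_k(\lambda)=\tau(P_k(\lambda)),\\
\nu(\lambda)=\sum_k\tau(\rho_zP_k(\lambda)),\qquad v_\lambda=\sum_k2^k1_{[0,n_k(\lambda))}.
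\end{gather*}
We have $h_kh_k^*=4^k\int_0^32\lambda P_k(\lambda)\,d\lambda$ and $\rho_ze_k\le4^kw_ze_k\le4\rho_ze_k$. Hence
\begin{equation}\label{eq-layers}
S\approx\int_0^3\lambda\nu(\lambda)\,d\lambda,\qquad\sum_k\mu(h_k)=\int_0^3v_\lambda\,d\lambda .
\end{equation}
We claim that
\begin{equation}\label{eq-level}
\n{v_\lambda}^q\lesssim\nu(\lambda)\lesssim\n{v_\lambda}^p.
\end{equation}

Fix $\lambda$ and omit it from $P_k$ and $n_k$. Let $I_k=\{2^{k-1}<\mu(z)\le2^k\}$, a set of measure $\tau(e_k)$. Consider any sets $A_k\subset I_k$ with $|A_k|=n_k$, and let $A=\bigcup A_k$. Then
\[
\mu(z)1_A\le\sum_k2^k1_{A_k}\prec v_\lambda\le2\max_k2^k1_{[0,n_k)}\le4(\mu(z)1_A)^*,
\]
so $\n{\mu(z)1_A}\approx\n{v_\lambda}$. By Lemma \ref{lem-tangent}(c), $\n{v_\lambda}^q\lesssim\rho(A)\lesssim\n{v_\lambda}^p$.

Now write $\rho_ze_k=\sum_j\rho_jR_j$, where the $R_j$ are the eigenprojections of $z$ below $e_k$. The numbers $\tau(R_jP_k)$ lie in $[0,\tau(R_j)]$ and add up to $n_k$. Hence $\tau(\rho_zP_k)$ lies between the smallest and the largest possible values of $\rho(A_k)$. (In setting (A), $n_k$ and $\tau(R_j)$ are integers.) Summing over $k$ proves \eqref{eq-level}.

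Suppose $q>2$. Since $\nu$ is nonincreasing, \eqref{eq-layers} gives $\lambda^2\nu(\lambda)\lesssim S$. Using \eqref{eq-FK},
\begin{equation}\label{eq-a}
\Big\|\sum_kh_k\Big\|\le\int_0^3\n{v_\lambda}\,d\lambda\lesssim S^{1/q}\int_0^3\lambda^{-2/q}\,d\lambda\lesssim S^{1/q}.
\end{equation}

Suppose $p<2$ and $h_k=e_khf_k$. On $[0,n_k(\lambda))$ we have $\mu(h)\ge\mu(h_k)\ge\lambda2^k$. Thus $\lambda v_\lambda\le2\mu(h)$, and
\begin{equation}\label{eq-b}
S\lesssim\int_0^3\lambda\n{v_\lambda}^p\,d\lambda\lesssim\n h^p\int_0^3\lambda^{1-p}\,d\lambda\lesssim\n h^p.\qedhere
\end{equation}
\end{proof}

To apply Lemma \ref{lem-scalar} to two simple operators $x,y\in\Sph(E(\M))$ we use their joint spectral distribution, a device of Connes \cite{Con} that also appears in quantum statistics \cite{NS}. Give $M_2(\M)$ the trace $\tilde\tau=\frac12\tr\otimes\tau$, and let
\[
\tilde x=\begin{pmatrix}0&x\\x^*&0\end{pmatrix},\qquad\text{so that}\qquad|\tilde x|=\begin{pmatrix}|x^*|&0\\0&|x|\end{pmatrix}.
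\]
The map $x\mapsto\tilde x$ preserves $L_2$ norms, and it sends $uf(|x|)$ to $f(\tilde x)$ when $f$ is real and odd. Write $\tilde x=\sum sP_s$ and $\tilde y=\sum tQ_t$, including the kernel projections. On the finite set $\Omega$ of pairs of eigenvalues $(s,t)\ne(0,0)$, define
\[
m(\{(s,t)\})=\tilde\tau(P_sQ_t)=\n{P_sQ_t}_2^2,\qquad a=\varphi_x(|s|),\qquad b=\varphi_y(|t|).
\]
The operators $P_sQ_t$ are orthogonal in $L_2$. Hence the quantity $d$ of Lemma \ref{lem-scalar} equals $\n{\Phi(x)-\Phi(y)}_2$.

If $f_1,f_2\ge0$ vanish at $0$, then $\int f_1(|s|)\,dm=\tau(f_1(|x|))$, and by \eqref{eq-FK} and \eqref{eq-rearr},
\begin{equation}\label{eq-transfer}
\int f_1(|s|)f_2(|t|)\,dm=\tilde\tau\big(f_1(|\tilde x|)f_2(|\tilde y|)\big)\le\int_If_1(\mu(x))\,f_2(\mu(y)\circ T)
\end{equation}
for some measure preserving bijection $T$. The same holds with $x$ and $y$ exchanged. Since $E$ and $E^\times$ are symmetric, \eqref{eq-transfer} gives $\int|t|a\le1$ and $\int|s|b\le1$. Together with Lemma \ref{lem-tangent}(b), it also gives the hypotheses of Lemma \ref{lem-scalar}(b). Consequently $\n{\Phi(x)-\Phi(y)}_2^2\approx\Delta$.

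\begin{proposition}\label{prop-est}
For simple $x,y\in\Sph(E(\M))$,
\[
\n{x-y}^q\lesssim\n{\Phi(x)-\Phi(y)}_2^2\lesssim\n{x-y}^p.
\]
\end{proposition}

\begin{proof}
Let $h=x-y$ and $\tilde w_x=\operatorname{diag}(w_{x^*},w_x)$. Since $P_s\tilde hQ_t=(s-t)P_sQ_t$,
\[
\Delta=\sum_k\big\|\tilde w_x^{1/2}e_k(\tilde x)\tilde he_{\le k}(\tilde y)\big\|_2^2+\sum_k\big\|\tilde w_y^{1/2}e_k(\tilde y)\tilde he_{<k}(\tilde x)\big\|_2^2 .
\]
Writing out the matrix entries gives $2\Delta=S_1+S_2+S_3+S_4$, where $S_j$ is the quantity $S$ of Lemma \ref{lem-block} for the following data:
\[
\begin{array}{c|cccc}
j&1&2&3&4\\\hline
z&|x^*|&|x|&|y^*|&|y|\\
h_k&e_k(x^*)he_{\le k}(y)&e_k(x)h^*e_{\le k}(y^*)&e_k(y^*)he_{<k}(x)&e_k(y)h^*e_{<k}(x^*)
\end{array}
\]
In each case $\n{h_k}_\infty\le2^{k+1}$. For instance, $e_k(x^*)x$ and $ye_{\le k}(y)$ have operator norm at most $2^k$. Lemma \ref{lem-block}(b) now gives $\Delta\lesssim\n h^p$.

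The corner of $h$ between the kernel projections of $x^*$ and $y$ is zero, so
\[
h=\sum_ke_k(x^*)he_{\le k}(y)+\Big(\sum_ke_k(y)h^*e_{<k}(x^*)\Big)^*.
\]
Lemma \ref{lem-block}(a) gives $\n h^q\lesssim S_1+S_4\le2\Delta$.
\end{proof}

We can now return to the original norm.

\begin{theorem}\label{thm-map}
In setting (A) or (B), suppose that $E$ satisfies $(U_p)$ and $(L_q)$. Then there is a $p/2$-H\"older homeomorphism $\Phi:\Sph(E(\M))\to\Sph(L_2(\M))$ with $2/q$-H\"older inverse. The H\"older constants depend only on $p$, $q$ and the constants in $(U_p)$ and $(L_q)$. Moreover, $\Phi(UxV)=U\Phi(x)V$ for all unitaries $U,V\in\M$.
\end{theorem}

\begin{proof}
The radial map between the spheres of two equivalent norms is bi-Lipschitz, so we may use the norm of Lemma \ref{lem-renorm}.

We show that every simple $\xi\in\Sph(L_2(\M))$ is the image of a simple operator. Write $\xi=v\sum_j\xi_jR_j$, with $\xi_j>0$ the nonzero eigenvalues of $|\xi|$, and let $L$ be the real span of the operators $vR_j$. Then $\Phi$ maps $L\cap\Sph(E(\M))$ into $L\cap\Sph(L_2(\M))$, and this restriction is odd and continuous. It is onto by the Borsuk--Ulam theorem.

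Thus $\Phi$ is a bijection between dense subsets of the two spheres, and by Proposition \ref{prop-est} it extends to the required homeomorphism. Equivariance holds for simple operators by definition, and passes to the limit.
\end{proof}

\section{The entropy minimization map}\label{sec-entropy}

Let $X$ be $M_n$ with a unitarily invariant norm that is smooth and strictly convex, with duality map $J$ and modulus of convexity $\delta_X$. In \cite[Sec.~5]{CD}, a map $F_X:\Sph(S_1^n)\to\Sph(X)$ is defined by minimizing quantum relative entropy, and is identified as the inverse of $G(u|x|)=uJ(|x|)|x|$. A modulus of continuity depending only on $\delta_X$ is obtained there for positive matrices, and the general case is left open. Part (a) of Lemma \ref{lem-scalar} needs no renorming, and this is enough to settle it.

\begin{theorem}\label{thm-entropy}
There is an absolute constant $C$ such that, for all $A,B\in\Sph(S_1^n)$,
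\[
\delta_X\big(\n{F_X(A)-F_X(B)}\big)\le C\n{A-B}_1.
\]
\end{theorem}

\begin{proof}
Let $x=F_X(A)$ and $y=F_X(B)$. By smoothness, $J(|x|)=\varphi_x(|x|)$ with $\varphi_x\ge0$ and $\varphi_x(0)=0$. By strict convexity, $\varphi_x$ is positive at the nonzero eigenvalues. Form $(\Omega,m)$, $a$ and $b$ as in Section \ref{sec-map}. By \eqref{eq-transfer}, Lemma \ref{lem-scalar}(a) applies.

Here $d$ is the distance between the images of $A=G(x)$ and $B=G(y)$ under the Mazur map from $S_1$ to $S_2$. So $d^2\lesssim\n{A-B}_1$, by \cite{Ric} or by Proposition \ref{prop-est} with $E=\ell_1$. We have the pointwise identity
\[
(s-t)(a\sgn s-b\sgn t)=\big(\sgn(s)\sqrt\rho-\sgn(t)\sqrt\sigma\big)^2-\sgn(st)\big(\sqrt{|t|a}-\sqrt{|s|b}\big)^2.
\]
Integrating it gives
\[
2-\operatorname{Re}\tr(J(x)y)-\operatorname{Re}\tr(J(y)x)\le2d^2 .
\]
Each of the two real parts is at most $\n{x+y}-1\le1-2\delta_X(\n{x-y})$. Hence $2\delta_X(\n{x-y})\le d^2$.
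\end{proof}

\section{Type and cotype}\label{sec-type}

In this section $H$ is a Hilbert space. The first lemma is Enflo's argument \cite{En2}, adapted to spheres.

\begin{lemma}\label{lem-type}
Let $X$ be a Banach space. If a uniform homeomorphism $f:\Sph(X)\to\Sph(H)$ is $p/2$-H\"older, then $X$ has type $p$.
\end{lemma}

\begin{proof}
Let $V=\sum\varepsilon_ix_i$ with $\E\n V^2=1$, and let $V_i$ be obtained by changing the sign of $\varepsilon_i$. Uniform continuity of $f^{-1}$ gives $\n{f(x)-f(-x)}\gtrsim\n x$. By Enflo's inequality for Hilbert-valued functions on the cube, \eqref{eq-hom1} and Jensen's inequality,
\[
1\lesssim\E\n{f(V)-f(-V)}^2\le\sum_i\E\n{f(V)-f(V_i)}^2\lesssim\sum_i\n{x_i}^p.\qedhere
\]
\end{proof}

For cotype, we smooth on the Hilbert side and come back through $f^{-1}$. Below, $L_2$ norms refer to the Gaussian vector $g=(g_1,\dots,g_n)$, and $\E_i$ is integration in the variable $g_i$ alone.

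\begin{lemma}\label{lem-smooth}
Let $f:\Sph(X)\to\Sph(H)$ be a uniform homeomorphism with $2/q$-H\"older inverse. For each $\delta>0$ there is $K_\delta$ with the following property. If $V=\sum_{i\le n}g_ix_i$ and $\n V_{L_2}\le1$, there is an $X$-valued function $F$ of $g$ with
\[
\n{V-F}_{L_2}\le\delta,\qquad\Big(\sum_i\n{F-\E_iF}_{L_2}^q\Big)^{1/q}\le K_\delta .
\]
\end{lemma}

\begin{proof}
By \eqref{eq-hom1} and H\"older's inequality,
\begin{equation}\label{eq-L2}
\n{f^{-1}(W)-f^{-1}(W')}_{L_2}\lesssim\n{W-W'}_{L_2}^{2/q}
\end{equation}
for $H$-valued random variables $W,W'$ of $L_2$ norm at most $1$.

Let $U=f(V)$ and let $g'$ be an independent copy of $g$. For $0<\lambda<1$, put
\[
U_\lambda(g)=\E_{g'}U\big(\lambda g+\sqrt{1-\lambda^2}\,g'\big),\qquad F=f^{-1}(U_\lambda).
\]
The difference $V(g)-V(\lambda g+\sqrt{1-\lambda^2}\,g')$ is distributed as $\sqrt{2-2\lambda}\,V$. So \eqref{eq-hom2} gives $\n{U-U_\lambda}_{L_2}\le2\eta+C_\eta\sqrt{2-2\lambda}$. By \eqref{eq-L2}, we can choose $\eta$ and then $\lambda$, depending only on $f$ and $\delta$, so that $\n{V-F}_{L_2}\le\delta$.

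Let $g^{(i)}$ be $g$ with $g_i$ replaced by $g_i'$. The operator $U\mapsto U_\lambda$ multiplies a Hermite product of degree $j$ by $\lambda^j$, and such a product involves at most $j$ variables. Hence
\[
\sum_i\n{U_\lambda(g)-U_\lambda(g^{(i)})}_{L_2}^2=2\sum_i\n{U_\lambda-\E_iU_\lambda}_{L_2}^2\le2\sup_jj\lambda^{2j}.
\]
Since $\n{F-\E_iF}_{L_2}\le\n{F(g)-F(g^{(i)})}_{L_2}$, another use of \eqref{eq-L2} finishes the proof.
\end{proof}

We cannot simply project $F$ onto the linear functions, because that projection may be unbounded, as it is for $\ell_1$. We test against a bounded function instead.

\begin{proposition}\label{prop-Lq}
Let $X=E$ be a Banach function space, or let $X=E(\M)$ in setting (A) or in setting (B) with $\M$ nonatomic. If there is a uniform homeomorphism $\Sph(X)\to\Sph(H)$ with $2/q$-H\"older inverse, then the inequality in $(L_q)$ holds for all finite families in $E$. In particular, $E$ has cotype $q$.
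\end{proposition}

\begin{proof}
By a theorem of Enflo \cite{En1} (see also \cite{OS}), $X$ does not contain $\ell_\infty^n$'s uniformly. Neither does $E$, so $E$ is $r_0$-concave for some $2\le r_0<\infty$. By \eqref{eq-proj}, the conclusion of Lemma \ref{lem-smooth} holds with $E$ in place of $X$ whenever the $x_i$ are simple functions.

Let $y_1,\dots,y_n\ge0$ be simple, and suppose that $y=(\sum y_i^2)^{1/2}$ has $\n y_\times=1$. Choose a simple $x\ge0$ supported in $\supp y$ with $\n x\le1$ and $\int xy\ge1/2$. At each point of $\supp y$, the variable $Z=\sum g_iy_i/y$ is standard Gaussian. Put
\[
V=xZ,\qquad\Theta=y\sin Z .
\]
By $r_0$-concavity, $\n V_{L_2}\le M$ for a constant $M$ depending only on $E$. Also $\n\Theta_\times\le1$, $\E\Theta=0$, and
\[
\E\int\Theta V=e^{-1/2}\int xy\ge0.3.
\]
Apply Lemma \ref{lem-smooth} to $V/M$ with $\delta=0.1/M$, and multiply by $M$. We get $F$ with $|\E\int\Theta F|\ge0.2$ and $\sum\n{F-\E_iF}_{L_2}^q\lesssim1$.

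Let $d_i$ denote the martingale differences with respect to $g_1,\dots,g_n$. Thus $d_iF=\E(F-\E_iF\mid g_1,\dots,g_i)$, and likewise for $\Theta$. Since the sine is $1$-Lipschitz, $|d_i\Theta|\le(1+|g_i|)y_i$. Therefore
\[
0.2\le\sum_i\Big|\E\int d_i\Theta\,d_iF\Big|\le2\sum_i\n{y_i}_\times\n{F-\E_iF}_{L_2}\lesssim\Big(\sum_i\n{y_i}_\times^{q'}\Big)^{1/q'}.
\]
By homogeneity, $\n{(\sum y_i^2)^{1/2}}_\times\lesssim(\sum\n{y_i}_\times^{q'})^{1/q'}$ for all simple $y_i\ge0$.

Given $x_i\in E$, choose such $y_i$ with $\n{y_i}_\times\le\n{x_i}^{q-1}$ and $\int|x_i|y_i\ge\n{x_i}^q/2$. The pointwise Cauchy--Schwarz inequality gives
\[
\sum\n{x_i}^q\lesssim\Big\|\Big(\sum|x_i|^2\Big)^{1/2}\Big\|\Big(\sum\n{x_i}^q\Big)^{1/q'}.
\]
This is the first assertion, and the second follows from \eqref{eq-maurey}.
\end{proof}

To lift cotype to operators we use the Khintchine inequality of Lust-Piquard and Pisier \cite{LPP} (see also \cite{PX}) in the following form: for $b_i\in\M$ and $v_i\in L_1(\M)$,
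\begin{equation}\label{eq-LPP}
\Big|\sum\tau(b_iv_i)\Big|\lesssim\max\Big\{\Big\|\sum b_i^*b_i\Big\|_\infty,\Big\|\sum b_ib_i^*\Big\|_\infty\Big\}^{1/2}\,\E\Big\|\sum\varepsilon_iv_i\Big\|_1 .
\end{equation}
For related inequalities in symmetric spaces, see \cite{LPX,LMS}.

\begin{proposition}\label{prop-cotype}
In setting (A) or (B), if $E$ satisfies $(L_q)$, then $E(\M)$ has cotype $q$.
\end{proposition}

\begin{proof}
Renorm $E$ by Lemma \ref{lem-renorm} with $p=1$. Let $x_1,\dots,x_n$ be simple, and put $V=\sum\varepsilon_ix_i$ and $\Lambda=\sum\n{x_i}^q$. The norming functions provide simple operators $y_i$ with $\tau(y_ix_i)=\n{x_i}^q$ and $\n{y_i}_\times=\n{x_i}^{q-1}$. Let $(b_j)$ be the list of all the $y_i$ and $y_i^*$, and let $z=(\sum b_j^*b_j)^{1/2}$.

We first estimate $\n z_\times$. Write $b_j=c_jz$ with $\sum c_j^*c_j$ equal to the support of $z$, so that $z=\sum c_j^*b_j$. Let $v\ge0$ be a simple element of $\Sph(E(\M))$. Lemma \ref{lem-block}(a), with $h_k=e_k(v)vc_j^*$, gives $\n{vc_j^*}^q\lesssim\tau(\rho_vc_j^*c_j)$. Hence $\sum_j\n{vc_j^*}^q\lesssim1$, and
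\[
\tau(vz)\le\sum_j\n{vc_j^*}\n{b_j}_\times\lesssim\Lambda^{1/q'}.
\]
Taking the supremum over $v$ yields $\n z_\times\lesssim\Lambda^{1/q'}$.

Next, use the spectral projections of $z$ to write
\[
y_i=\sum_k\big(e_ky_ie_{\le k}+e_{<k}y_ie_k\big),
\]
with convergence in operator norm. Both $\sum y_i^*y_i$ and $\sum y_iy_i^*$ are dominated by $z^2$. So for each of the families $(e_ky_ie_{\le k})_i$ and $(e_{<k}y_ie_k)_i$, the maximum in \eqref{eq-LPP} is at most $4^k$. Apply \eqref{eq-LPP} with $v_i=x_ie_k$ and with $v_i=e_kx_i$, respectively. This gives
\[
\Lambda=\sum_i\tau(y_ix_i)\lesssim\sum_k2^k\,\E\big(\n{Ve_k}_1+\n{e_kV}_1\big)\lesssim\E\sum_k2^k\int_0^{\tau(e_k)}\mu(V).
\]
Finally, $\sum_k2^k1_{[0,\tau(e_k))}\le4\mu(z)$. Thus $\Lambda\lesssim\n z_\times\E\n V\lesssim\Lambda^{1/q'}\E\n V$, as required.
\end{proof}

\section{The main result}\label{sec-main}

\begin{theorem}\label{thm-main}
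Let $X=S_E$ for a $1$-symmetric sequence space $E$, or let $X=E(\M)$ for a nonatomic semifinite von Neumann algebra $\M$ and a separable symmetric space $E$ on $(0,\tau(1))$. For $1\le p\le2\le q<\infty$, the following are equivalent:
\begin{enumerate}[(a)]
\item There is a $p/2$-H\"older homeomorphism from $\Sph(X)$ onto the unit sphere of a Hilbert space, with $2/q$-H\"older inverse.
\item $X$ has type $p$ and cotype $q$.
\item $E$ has type $p$ and cotype $q$.
\end{enumerate}
In (a) the Hilbert space can be taken to be $S_2$, respectively $L_2(\M)$. The implications (c)$\Rightarrow$(a)$\Rightarrow$ ``$X$ has type $p$'' and (c)$\Rightarrow$(b) also hold when $\M$ has atoms.
\end{theorem}

\begin{proof}
If (c) holds, then $E$ satisfies $(U_p)$ and $(L_q)$, and Theorem \ref{thm-map} gives (a).

If (a) holds, then $X$ has type $p$ by Lemma \ref{lem-type}. Also $E$ satisfies $(L_q)$ by Proposition \ref{prop-Lq}, so $X$ has cotype $q$ by Proposition \ref{prop-cotype}. This is (b).

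Since $E$ is finitely representable in $X$, (b) implies (c).

The last assertion holds because Theorem \ref{thm-map}, Lemma \ref{lem-type} and Proposition \ref{prop-cotype} do not require $\M$ to be nonatomic.
\end{proof}

\begin{remark}
This accounts for all pairs of exponents. A map on $\Sph(X)$ or $\Sph(H)$ which is H\"older of order greater than $1$ is constant, and Proposition \ref{prop-Lq} needs only uniform continuity in the forward direction. So, for $\alpha,\beta\in(0,1]$, there is an $\alpha$-H\"older homeomorphism with $\beta$-H\"older inverse exactly when $E$ has type $\max\{1,2\alpha\}$ and cotype $2/\beta$.

The case $p=1$ contains the existence statement of \cite{CD}, and shows that a uniform homeomorphism can always be replaced by a $1/2$-H\"older one with H\"older inverse. For Schatten classes, no homeomorphism onto $\Sph(S_2)$ improves either of the exponents of the Mazur map found in \cite{Ric}.
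\end{remark}

\begin{remark}
In setting (A), the proof of Theorem \ref{thm-map} shows that $\Phi$ maps the unit sphere of the upper left $n\times n$ corner of $S_E$ onto that of $S_2$, for every $n$. So Property (H) of Kasparov and Yu \cite{KY}, proved for these ideals in \cite{CD}, is witnessed by a map with the optimal exponents. The degree version of Property (H) has since been deduced from uniform embeddability of the sphere alone \cite{CWZ}.
\end{remark}

In the commutative case symmetry is unnecessary, and we obtain the sharp form of the theorems of \cite{OS} and \cite{Cha}.

\begin{theorem}\label{thm-lattice}
Let $E$ be a Banach function space and let $1\le p\le2\le q<\infty$. There is a $p/2$-H\"older homeomorphism from $\Sph(E)$ onto a Hilbert sphere, with $2/q$-H\"older inverse, if and only if $E$ has type $p$ and cotype $q$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{lem-type} and Proposition \ref{prop-Lq}. For sufficiency, renorm $E$ by Lemma \ref{lem-renorm} and put $\Phi(x)=\sgn(x)\rho^{1/2}$, where $\rho$ is the density of $|x|$. By Lemmas \ref{lem-tangent} and \ref{lem-scalar}, with $s=x$ and $t=y$, we have $\n{\Phi(x)-\Phi(y)}_2^2\approx\Delta$.

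Let $h$ be the restriction of $|x-y|$ to the first region in the definition of $\Delta$, and let $c=h/|x|$ there and $c=0$ elsewhere. Then $c\le3$, and the first term of $\Delta$ is $S=\int c^2\rho$. We claim that $\n h^q\lesssim S\lesssim\n h^p$. For the exponent $2$ this is Lemma \ref{lem-tangent}(a) and (d). For the other exponents put $v_\lambda=|x|1_{\{c>\lambda\}}$ and $\nu(\lambda)=\rho(\{c>\lambda\})$. Lemma \ref{lem-tangent}(c) gives \eqref{eq-level}, and
\[
S=\int_0^32\lambda\nu(\lambda)\,d\lambda,\qquad h=\int_0^3v_\lambda\,d\lambda,\qquad\lambda v_\lambda\le h.
\]
So the computations \eqref{eq-a} and \eqref{eq-b} prove the claim. The second region is treated in the same way, and we obtain the analogue of \eqref{eq-main}.

It remains to check that $\Phi$ is onto $\Sph(L_2)$. Since $E$ has finite cotype, it does not contain $c_0$, and so it has the Fatou property. For $\xi\in\Sph(L_2)$, Lozanovskii's factorization theorem \cite{Loz} gives $|\xi|^2=xa$ with $x,a\ge0$ and $\n x=\n a_\times=1$. Lemma \ref{lem-tangent}(a) shows that $\supp x=\supp\xi$, and therefore $\Phi(\sgn(\xi)x)=\xi$.
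\end{proof}

\begin{remark}
When $p>1$, the implication (a)$\Rightarrow$(b) of Theorem \ref{thm-main} holds for every Banach space $X$. Indeed, $X$ has type $p$ by Lemma \ref{lem-type}. By Pisier's $K$-convexity theorem (see \cite{Mau}), the projection onto linear functions of $g$ has norm at most some $K$ on $L_2(X)$, uniformly in $n$. Let $C_n$ be the Gaussian cotype $q$ constant of $X$ for $n$ vectors. In Lemma \ref{lem-smooth} we have
\[
x_i=\E\big(g_i(F-\E_iF)\big)+\E\big(g_i(V-F)\big),
\]
so $C_n\le K_\delta+\delta KC_n$. Taking $\delta=1/(2K)$ bounds $C_n$, and Gaussian cotype $q$ implies cotype $q$. We do not know whether the implication holds for every Banach space when $p=1$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ANNRW} A. Andoni, A. Naor, A. Nikolov, I. Razenshteyn and E. Waingarten, \emph{H\"older homeomorphisms and approximate nearest neighbors}, Proc. 59th IEEE FOCS (2018), 159--169.

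\bibitem{Cha} F. Chaatit, \emph{On uniform homeomorphisms of the unit spheres of certain Banach lattices}, Pacific J. Math. 168 (1995).

\bibitem{CD} J. A. Ch\'avez-Dom\'inguez, \emph{Uniform homeomorphisms between spheres of unitarily invariant ideals}, arXiv:2305.07169.

\bibitem{CHX} Q. Cheng, W. He and B. Xiang, \emph{Sphere version of Banach--Kadec--Paley theorem}, arXiv:2609.14641.

\bibitem{CWZ} Q. Cheng, Y. Wang and Y. Zhang, \emph{Uniform embeddings of Banach space spheres into Hilbert spaces and Property (H)}, arXiv:2610.06543.

\bibitem{Con} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976).

\bibitem{CK} M. M. Czerwi\'nska and A. Kami\'nska, \emph{Geometric properties of noncommutative symmetric spaces of measurable operators and unitary matrix ideals}, arXiv:1704.02033.

\bibitem{Dah} M. Daher, \emph{Hom\'eomorphismes uniformes entre les sph\`eres unit\'e des espaces d'interpolation}, Canad. Math. Bull. 38 (1995).

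\bibitem{DDP} P. G. Dodds, T. K. Dodds and B. de Pagter, \emph{Noncommutative K\"othe duality}, Trans. Amer. Math. Soc. 339 (1993).

\bibitem{En1} P. Enflo, \emph{On a problem of Smirnov}, Ark. Mat. 8 (1969).

\bibitem{En2} P. Enflo, \emph{On the nonexistence of uniform homeomorphisms between $L_p$-spaces}, Ark. Mat. 8 (1969).

\bibitem{FK} T. Fack and H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. 123 (1986).

\bibitem{GTJ} D. J. H. Garling and N. Tomczak-Jaegermann, \emph{The cotype and uniform convexity of unitary ideals}, Israel J. Math. 45 (1983).

\bibitem{KY} G. Kasparov and G. Yu, \emph{The Novikov conjecture and geometry of Banach spaces}, Geom. Topol. 16 (2012).

\bibitem{KPS} S. G. Krein, Yu. I. Petunin and E. M. Semenov, \emph{Interpolation of linear operators}, Amer. Math. Soc., 1982.

\bibitem{LMS} C. Le Merdy and F. Sukochev, \emph{Rademacher averages on noncommutative symmetric spaces}, J. Funct. Anal. 255 (2008).

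\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem{Loz} G. Ya. Lozanovskii, \emph{On some Banach lattices}, Siberian Math. J. 10 (1969).

\bibitem{LPP} F. Lust-Piquard and G. Pisier, \emph{Non commutative Khintchine and Paley inequalities}, Ark. Mat. 29 (1991).

\bibitem{LPX} F. Lust-Piquard and Q. Xu, \emph{The little Grothendieck theorem and Khintchine inequalities for symmetric spaces of measurable operators}, J. Funct. Anal. 244 (2007).

\bibitem{Mau} B. Maurey, \emph{Type, cotype and $K$-convexity}, Handbook of the geometry of Banach spaces, Vol.~2, North-Holland, 2003.

\bibitem{NS} M. Nussbaum and A. Szko{\l}a, \emph{The Chernoff lower bound for symmetric quantum hypothesis testing}, Ann. Statist. 37 (2009).

\bibitem{OS} E. Odell and Th. Schlumprecht, \emph{The distortion problem}, Acta Math. 173 (1994).

\bibitem{Pis} G. Pisier, \emph{Factorization of operators through $L_{p\infty}$ or $L_{p1}$ and non-commutative generalizations}, Math. Ann. 276 (1986).

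\bibitem{PX} G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the geometry of Banach spaces, Vol.~2, North-Holland, 2003.

\bibitem{Ric} \'E. Ricard, \emph{H\"older estimates for the noncommutative Mazur maps}, Arch. Math. 104 (2015).

\end{thebibliography}

\end{document}
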